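\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1.15in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\tw}{tw}
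\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Arithmetic mirror symmetry via the coordinate ring]{Arithmetic mirror
symmetry for the 2-torus via the homogeneous coordinate ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lekili and Perutz proved that the Fukaya category of a 2-torus relative to a
point is mirror to the Tate curve over $\Z[[q]]$, and that the exact and wrapped
categories of the punctured torus correspond over $\Z$ to perfect and to coherent
complexes on the nodal cubic. We give a short proof of their theorem, with the
same coefficients and no additional idempotent completion. The mirror functor is
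the sheafified bar construction of a module of Floer cochains. Only triangles are
counted, and no $A_\infty$-structures are classified. One relation between Dehn
twists gives full faithfulness in both the compact and the wrapped case.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a direct proof of the theorem of Lekili and Perutz
\cite[Theorem~A]{LP} which matches curves on a once-marked symplectic torus with
complexes of sheaves on the Tate curve.

When Kontsevich proposed homological mirror symmetry \cite{Kon}, he observed that
triangles on a torus sum to theta-functions. Polishchuk and Zaslow turned this into
a comparison of cohomological categories \cite{PZ}, and Polishchuk's analysis of
higher products \cite{Pol} led to a derived equivalence over the Novikov field
\cite{ASm}. Lekili and Perutz refined the coefficients to $\Z[[q]]$ and included
the singular fiber $q=0$. Their proof uses Hochschild cohomology to classify the
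$A_\infty$-structures on the cohomology algebra of two generators, and finds that
these are parametrized by Weierstrass curves. A homogeneous coordinate ring is then
computed, to decide which curve occurs.

We show that this last computation makes the classification unnecessary. The lines
$L_n$ of slope $-n$ have Floer complexes $\hom(L_m,L_n)$, $m<n$, concentrated in
degree zero, so there is no room for higher products among them. Their ordinary
products already define a functor on the whole Fukaya category.

\subsection{Statement}
Write $S=\Z[[q]]$. Fix a symplectic 2-torus $(T,\omega)$, a point $z$, a primitive
$\theta$ of $\omega$ on $T_0=T\setminus\{z\}$, and a line field $\ell$ on
$T$.\footnote{A circle can be graded only if $\ell$ has winding number zero along
it. Clause (i) below therefore presupposes that $\ell$ is homotopic to a
translation-invariant line field, and we assume this.}
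We write $\cF(T,z)$ for the relative Fukaya category over $S$, and
$\cF(T_0)\subset\cW(T_0)$ for the exact and wrapped categories over $\Z$; see
Section~\ref{sec:fukaya}.

The Tate curve $\cT\subset\PP^2_S$ is the projective closure of
\begin{equation}\label{eq:tate}
y^2+xy=x^3+a_4x+a_6,\qquad a_4=-5s_3,\quad a_6=-\frac{5s_3+7s_5}{12},\quad
s_j=\sum_{n>0}\frac{n^jq^n}{1-q^n}.
\end{equation}
Let $\sigma$ be its section at infinity and $\cT_0=\cT|_{q=0}$. Let $\vect(\cT)$ be
the dg category of vector bundles, with morphisms the \v{C}ech complexes for a
fixed finite affine cover.

\begin{main}[Lekili--Perutz]\label{mainth}
To each basis $(\alpha,\beta)$ of $H_1(T)$ with $\alpha\cdot\beta=1$ is associated
an $S$-linear $A_\infty$-functor
\[ \psi\colon\cF(T,z)\to\tw\vect(\cT), \]
canonical up to an overall shift and natural quasi-isomorphism, with the following
properties.
\begin{enumerate}
\item[(i)] There are branes $L_0$ and $L_\infty$, in the classes $\beta$ and
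$\alpha$, with $\psi(L_0)=\cO$ and
$\psi(L_\infty)=[\cO\hookrightarrow\cO(\sigma)]\simeq\cO_\sigma$. The restriction
of $\psi$ to the full subcategory $\cA$ on these two objects is cohomologically
fully faithful, and determines $\psi$ up to natural quasi-isomorphism.
\item[(ii)] $\psi$ induces an equivalence $D^\pi\cF(T,z)\simeq\Perf(\cT)$.
\item[(iii)] $\psi_0=\psi|_{q=0}$ induces an equivalence
$D\cF(T_0)\simeq\Perf(\cT_0)$ over $\Z$.
\item[(iv)] That equivalence extends to an equivalence
$D\cW(T_0)\simeq D^b\Coh(\cT_0)$.
\end{enumerate}
The categories in (iii) and (iv) are idempotent-closed.
\end{main}

The compatibility with traces noted in \cite{LP} also follows; see
Remark~\ref{rmk:trace}.

\medskip
\paragraph{\bf Comparison to earlier proofs.}
Lekili and Polishchuk \cite{LPo} extended the theorem to several marked points,
again by way of moduli of $A_\infty$-structures. Rho \cite{Rho} has recently
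treated elliptic curves over $\C$, and nodal curves over a field, by computing
localizations of Fukaya categories and gluing them. The argument below uses neither
deformation theory nor descent. It also dispenses with the formal-scheme
construction of $\cT$, the computation of $K_0(\cT_0)$, and the study of local
systems, all of which enter the proof in \cite{LP}. From that paper we take only
definitions. The general results that we quote are stated in
Sections~\ref{sec:tate}, \ref{sec:background} and \ref{sec:defs}.

\subsection{The Tate curve}\label{sec:tate}
We need one fact about the coefficients in \eqref{eq:tate}, namely Tate's
parametrization \cite[Theorem~V.1.1]{Sil}. For complex $q$ with $0<|q|<1$, the
series
\begin{equation}\label{eq:xy}
x(t)=\sum_{n\in\Z}\frac{q^nt}{(1-q^nt)^2}-2s_1,\qquad
y(t)=\sum_{n\in\Z}\frac{(q^nt)^2}{(1-q^nt)^3}+s_1
\end{equation}
satisfy \eqref{eq:tate}. They are invariant under $t\mapsto qt$, and holomorphic on
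$\C^*$ except for poles of orders $2$ and $3$ along $q^{\Z}$. Expanding in $q$, one
sees that
\begin{equation}\label{eq:leading}
x(t)-\frac{t}{(1-t)^2},\quad y(t)-\frac{t^2}{(1-t)^3}\quad\text{lie in }\
q\,\Z[t^{\pm1}][[q]].
\end{equation}

\medskip
\paragraph{\bf Outline of method.}
Part~I is algebraic. Given objects $L_n$ whose morphisms reproduce the ring
$R=\bigoplus_dH^0(\cO(d\sigma))$, we send an object $X$ to the complex of sheaves
associated with the module $\bigoplus_n\hom(L_{-n},X)$. For the objects $X$ of
interest, Serre's theorem says that this functor is bijective on morphisms
$L_{-n}\to X$ for $n\gg0$.

In Part~II we place $z$ at a 2-torsion point. All the lines $L_n$ are then exact,
and the lifts of $z$ in a triangle can be counted one column at a time. This
produces $R$, and shows that three vertical branes go to three sections of the
mirror curve. Finally, if two circles meet once, the product
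$(\tau_a\tau_b)^6$ of their Dehn twists acts as a non-zero shift. It follows that
any two consecutive $L_n$ split-generate, which gives full faithfulness on circles.
It also follows that the failure of full faithfulness on an arc is periodic in the
degree. Since it is bounded below, it vanishes.

\medskip
\paragraph{\bf Sources of the ideas.}
Recovering the mirror from $\bigoplus_nHF(L_0,L_n)$ is Seidel's proposal, carried
out for the torus by Zaslow \cite{Zas}. That the degree-zero morphisms of an ample
sequence control an enhancement is the idea behind Lunts--Orlov \cite{LO}. For
toric degenerations, functors between a Fukaya category and sheaves on a
Floer-theoretic mirror are studied by Bai--Haney \cite{BH}. The integral
theta-functions are those used by Gross \cite{Gro}. Their relation to lattice
points was discovered in \cite{LP} (see also \cite{LT}), and
Proposition~\ref{prop:ring} is a shorter proof of it. Split-generation by a
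relation between twists is Seidel's argument \cite[Corollary~5.8]{Sei}, also used
in \cite{LP}. Wrapped categories are recovered from compact ones in \cite{LPo} and,
for Milnor fibers, in \cite[Section~6]{LU}. Lemma~\ref{lem:gen} uses Milnor's
patching of projective modules \cite[\S2]{Mil}.

\part{The algebraic side}

\section{Background material}\label{sec:background}

Throughout this part, $(\K,E)$ is either $(S,\cT)$ or $(\Z,\cT_0)$.

\subsection{$A_\infty$-categories}
We follow \cite[Chapter~1]{Sei}. Categories are cohomologically unital. Their
morphism complexes are free of finite total rank if $\K=S$, and are complexes of
free abelian groups if $\K=\Z$. In either case they are K-projective. We write
$\Hom^*=H^*\hom$ and $D\cC=H^0\tw\cC$, and $D^\pi\cC$ for the idempotent completion
of $D\cC$. \emph{Generation} allows shifts and cones, and \emph{split-generation}
allows summands too. Two formal facts will be used.
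\begin{enumerate}
\item[(A1)] Let $\Psi$ be an $A_\infty$-functor to a dg category, and let each
$\Psi(X)$ be homotopy equivalent to an object $P_X$. Then $\Psi$ is naturally
quasi-isomorphic to a functor with $X\mapsto P_X$. Its components are the usual
sums $\sum\pm\,p\Psi^{d_1}h\Psi^{d_2}\cdots h\Psi^{d_r}i$, where $i,p$ are the
equivalences and $h$ is a homotopy from $ip$ to the identity.
\item[(A2)] If a full subcategory $\cA$ split-generates $\cC$, then two functors
from $\cC$ to a dg category are naturally quasi-isomorphic as soon as their
restrictions to $\cA$ are. This is Morita invariance \cite{Toe}: functors are
classified by their bimodules, and restriction to $\cA$ is an equivalence of
derived categories of bimodules.
\end{enumerate}

\subsection{Sheaves and graded modules}
Put $R_d=H^0(E,\cO(d\sigma))$, $R=\bigoplus_{d\ge0}R_d$ and
$R_+=\bigoplus_{d>0}R_d$. As for any Weierstrass cubic, $\cO(\sigma)$ is ample,
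$E=\Proj R$, and $R_d$ has the $\K$-basis
\begin{equation}\label{eq:basis}
\{x^iy^j:\ i\ge0,\ j\in\{0,1\},\ 2i+3j\le d\},
\end{equation}
which has $d$ elements if $d>0$. We use the following standard results.
\begin{enumerate}
\item[(B1)] (Serre; see \cite{Sta}.) Sheafification $N\mapsto\widetilde N$ of graded
$R$-modules is exact, depends only on the part of $N$ in high degrees, and takes
$R(m)$ to $\cO(m\sigma)$. If $N$ is finitely generated and $n\gg0$, then
$N_n\to H^0(\widetilde N(n\sigma))$ is bijective and
$H^{>0}(\widetilde N(n\sigma))=0$.
\item[(B2)] The sheaves $\cO(m\sigma)$ split-generate $\Perf(E)$
\cite[Example~1.10, Theorem~2.1]{Nee}. Every perfect complex is quasi-isomorphic to
a bounded complex of vector bundles \cite[2.3.1]{TT}, so that
$\Perf(E)\simeq H^0\tw\vect(E)$.
\item[(B3)] Finitely generated projective modules over the polynomial ring $\Z[v]$
are free \cite{Ses}. By the syzygy theorem, a coherent sheaf on $\PP^1_\Z$ has a
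finite resolution by finite sums of sheaves $\cO(m)$.
\end{enumerate}

We also need a dg category in which infinite resolutions are allowed. Take the
complexes of quasi-coherent sheaves on $E$ which are K-projective over each affine
open set. As morphisms, take the \v{C}ech complexes of the presheaves
$U\mapsto\Hom^\bullet_{\cO(U)}(P(U),P'(U))$; these compute $\mathrm{RHom}(P,P')$.
Let $\cQ(E)$ be the category of twisted complexes over this dg category. It
contains $\tw\vect(E)$ as a full subcategory, and $H^0\cQ(E)$ is a full
triangulated subcategory of $D(\QCoh E)$.

\section{A functor from the homogeneous coordinate ring}

\begin{defn}
A \emph{coordinate sequence} in a $\K$-linear $A_\infty$-category $\cC$ consists of
objects $L_n$, $n\in\Z$, and identifications of complexes
$\hom(L_m,L_n)=R_{n-m}$ for $m<n$, under which $\mu^2$ is multiplication. Here
$R_{n-m}$ lies in cohomological degree $0$.

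An object $X$ is \emph{sheaf-like} if, for some $n_0\ge0$, the graded $R$-module
\[ N(X)=\bigoplus_{n\ge n_0}\Hom^*(L_{-n},X) \]
is finitely generated and lies in cohomological degree $0$.
\end{defn}

For example, $L_m$ is sheaf-like, and $N(L_m)$ agrees with $R(m)$ in high degrees.

\begin{prop}\label{prop:functor}
A coordinate sequence determines an $A_\infty$-functor $\Psi\colon\cC\to\cQ(E)$,
compatibly with specialization to $q=0$ and with passage to full subcategories
containing the $L_n$. If $X$ is sheaf-like, then $\Psi X\simeq\widetilde{N(X)}$, and
\begin{equation}\label{eq:ff}
\Psi\colon\Hom^*(L_{-n},X)\to\Hom^*(\Psi L_{-n},\Psi X)
\end{equation}
is bijective for $n\gg0$. In particular, $\Psi L_m\simeq\cO(m\sigma)$.
\end{prop}

\begin{proof}
The operation $\mu^j$ has degree $2-j$, so for $j\ne2$ it vanishes on the spaces
$\hom(L_m,L_n)$, $m<n$. The operations of $\cC$ therefore make
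\[ M(X)=\bigoplus_{n\ge0}\hom(L_{-n},X) \]
a graded $A_\infty$-module over the ordinary non-unital algebra $R_+$. The
assignment $X\mapsto M(X)$ is a restricted Yoneda functor. Follow it by the bar
construction
\[ B(M)=\bigoplus_{r\ge0}M\otimes R_+[1]^{\otimes r}\otimes R, \]
which is a dg functor to complexes of graded $R$-modules (cf.\ \cite[\S4]{Kel}),
and set
\[ \Psi X=\widetilde{B(M(X))}. \]
The filtration by $r$ is degreewise split, and its quotients are sums of complexes
$\hom(L_{-n},X)\otimes\cO(m\sigma)$, up to shift. So $\Psi X$ is an object of
$\cQ(E)$. Both compatibilities are visible from the formula.

The inclusion $M=M\otimes1\to B(M)$ is a quasi-isomorphism. To see this, write the
last factor as $\K\oplus R_+$ and filter $B(M)/M$ by the total number of factors
$R_+$. The filtration is finite in each internal degree, and each quotient is the
cone of an isomorphism
$M\otimes R_+^{\otimes r}\otimes\K\to M\otimes R_+^{\otimes(r-1)}\otimes R_+$.
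For a cocycle $c\in M$ and $f\in R_+$, the differential of $c\otimes f\otimes1$
shows that $c\otimes f$ is cohomologous to $cf\otimes1$. Thus $H^*B(M)=H^*M$ as
$R$-modules, and
\begin{equation}\label{eq:cohsheaf}
\mathcal H^i(\Psi X)=\widetilde{H^iM(X)},\quad\text{naturally in }X.
\end{equation}
It follows that $\Psi$ sends an identity morphism to an invertible idempotent, so
it is cohomologically unital.

Let $X$ be sheaf-like, with $N=N(X)$. Then \eqref{eq:cohsheaf} gives
$\Psi X\simeq\widetilde N$. It also shows that $\Psi$ takes $c\in N_n$ to the map
$\cO(-n\sigma)\to\widetilde N$ obtained by sheafifying $f\mapsto cf$. Hence
\eqref{eq:ff} is the canonical map $N_n\to H^*(\widetilde N(n\sigma))$, and (B1)
applies.
\end{proof}

\begin{cor}\label{cor:equiv}
Let $\cF\subset\cC$ be a full subcategory which contains the coordinate sequence
and is split-generated by $\{L_n,L_{n+1}\}$ for every $n$. Then $\Psi$ is bijective
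on $\Hom^*(Y,X)$ whenever $Y\in\cF$ and $X$ is sheaf-like. Moreover, it induces an
equivalence $D^\pi\cF\simeq\Perf(E)$.
\end{cor}

\begin{proof}
Bijectivity of $\Psi$ on $\Hom^*(Y,X)$ is preserved by shifts, cones and summands
in either variable. For sheaf-like $X$ it holds when $Y$ is $L_{-n-1}$ or $L_{-n}$
with $n\gg0$, hence for all $Y\in\cF$. As $L_0$ and $L_1$ are sheaf-like, it then
holds for all $X,Y\in\cF$. So $D^\pi\cF$ is equivalent to the subcategory of
$D(\QCoh E)$ split-generated by the $\cO(m\sigma)$. This is $\Perf(E)$, by (B2).
\end{proof}

\section{Theta-functions and the central fiber}

\subsection{A basis of theta-functions}
Write $u_+=\max(u,0)$. For integers $d>0$ and $k$, define
\begin{equation}\label{eq:w}
w(d,k)=\sum_{j\ge1}(k-dj)_++\sum_{j\le0}(dj-k)_+ .
\end{equation}
This is the sum of $|k-dj|$ over the integers $j$ between $\frac12$ and $k/d$. It
vanishes exactly when $0\le k\le d$, and shifting $j$ gives $w(d,k+d)=w(d,k)+k$.

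Let $\Theta_d$ be the $S$-module of series
$f=\sum_kc_k(q)(-t)^k\in\Z[t^{\pm1}][[q]]$ with $c_{k+d}=q^kc_k$ for all $k$. This
condition expresses the equation $f(qt)=(-t)^{-d}f(t)$. For $d>0$, the recursion
for $w$ shows that $\Theta_d$ is free on
\[ \vartheta_{d,k}=\sum_{l\in k+d\Z}q^{w(d,l)}(-t)^l,\qquad k\in\Z/d. \]
Put $\vartheta=\vartheta_{1,0}=\sum_lq^{l(l-1)/2}(-t)^l$. Pairing $l$ with $1-l$
shows that $\vartheta$ is divisible by $1-t$.

\begin{lem}\label{lem:theta}
The maps $f\mapsto\vartheta^d\cdot f(x(t),y(t))$ are isomorphisms
$H^0(\cT,\cO(d\sigma))\to\Theta_d$, compatible with multiplication.
\end{lem}

\begin{proof}
Let $f$ be a monomial from \eqref{eq:basis}. By \eqref{eq:leading} and divisibility
by $1-t$, its image lies in $\Z[t^{\pm1}][[q]]$. As a complex function, $\vartheta$
vanishes at $t=1$, hence along $q^\Z$. So the image of $f$ is the expansion of a
holomorphic function on $\{|q|<1\}\times\C^*$, with the same functional equation as
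$\vartheta^d$. It therefore lies in $\Theta_d$. The maps are multiplicative because
\eqref{eq:xy} satisfies \eqref{eq:tate}.

For $d=0$ both modules are $S$, and otherwise both are free of rank $d$. It
suffices to prove injectivity modulo each maximal ideal $(p,q)$ of $S$. By
\eqref{eq:leading}, the image of $x^iy^j$ in $\Fp[t^{\pm1}]$ is
$t^{i+2j}(1-t)^{d-2i-3j}$. These elements vanish to distinct orders at $t=1$, so
they are linearly independent.
\end{proof}

From now on we identify $R_d$ with $\Theta_d\otimes_S\K$. Multiplying two series
term by term gives
\begin{equation}\label{eq:product}
\vartheta_{d,k}\,\vartheta_{d',k'}
=\sum_{(l,l')}q^{\lambda(l,l')}\,\vartheta_{d+d',\,l+l'},\qquad
\lambda(l,l')=w(d,l)+w(d',l')-w(d+d',l+l').
\end{equation}
The sum is over $(k+d\Z)\times(k'+d'\Z)$ modulo translation by $(d,d')$, which
leaves $\lambda$ unchanged. Substitute $(-u)_+=u_+-u$ in the second sum of
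\eqref{eq:w}. The linear terms cancel in $\lambda$, leaving
\begin{equation}\label{eq:lambda}
\lambda(l,l')=\sum_{j\in\Z}\bigl((u_j)_++(u'_j)_+-(u_j+u'_j)_+\bigr),\qquad
u_j=l-dj,\quad u'_j=l'-d'j.
\end{equation}

\subsection{Three sections}
At $q=0$, Tate's parametrization becomes the normalization
$\nu\colon\PP^1_\Z\to\cT_0$. In the coordinate $v=1/(1-t)$ it reads
\[ x=v(v-1),\qquad y=v(v-1)^2 . \]
It glues $t=0$ to $t=\infty$ to form the nodal section $s=\nu(0)$, and is an
isomorphism elsewhere. We have $\sigma=\nu(1)$, and we put $\sigma'=\nu(-1)$, the
arguments being values of $t$.

For $t_0=\pm1$, and also for $t_0=0$ when $\K=\Z$, there is a homomorphism of
graded rings
\[ R\to\K[\xi],\qquad f\mapsto f(t_0)\,\xi^d\quad(f\in R_d). \]
The case $t_0=0$ makes sense because $\vartheta_{d,k}$ is a polynomial in $t$
modulo $q$. Let $N_{t_0}$ denote $\K[\xi]$ with the resulting $R$-module structure.

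\begin{lem}\label{lem:points}
The modules $N_{t_0}$ are finitely generated. One has
$\widetilde N_1=\cO_\sigma$, and over $\Z$ also $\widetilde N_{-1}=\cO_{\sigma'}$
and $\widetilde N_0=\cO_s$.
\end{lem}

\begin{proof}
The homomorphism is onto in each degree $d\ge2$, since $\vartheta_{d,1}\equiv-t$
and $\vartheta_{d,0}\equiv1+(-t)^d$ modulo $q$. So $N_{t_0}$ is finitely generated,
and its sheaf is the structure sheaf of a section $\Spec\K=\Proj\K[\xi]\to E$. Over
$\Z$ this section is $\nu(t_0)$, by the definition of $\nu$. For $t_0=1$, over
either ring, it lies in the zero scheme of $\vartheta\in R_1$, which is $\sigma$.
\end{proof}

\subsection{Generators on $\cT_0$}
No summands are taken in the next lemma.

\begin{lem}\label{lem:gen}
The sheaves $\cO$, $\cO_\sigma$ and $\cO_{\sigma'}$ generate $\Perf(\cT_0)$.
Together with $\cO_s$, they generate $D^b\Coh(\cT_0)$.
\end{lem}

\begin{proof}
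A coherent sheaf supported on a section is generated by the structure sheaf of that
section: filter it by powers of the ideal, and resolve the resulting finitely
generated abelian groups.

Let $\cD$ be the subcategory generated by $\cO,\cO_\sigma,\cO_{\sigma'}$. Both
sections lie in the smooth locus, so $\cD\subset\Perf(\cT_0)$, and $\cD$ contains
$\cO(-\sigma')$. Let $U=\cT_0\setminus\sigma$. An isomorphism
$\cV|_U\cong\cV'|_U$ of vector bundles extends to an injection
$\cV(-m\sigma)\to\cV'$ for large $m$. Its cokernel, like that of
$\cV(-m\sigma)\to\cV$, is supported on $\sigma$. So whether a vector bundle lies in
$\cD$ depends only on its restriction to $U$.

Now $U=\Spec A$, with $A=\{f\in\Z[v]:f(1)=f(0)\}$. Tensor the exact sequence
$0\to A\to\Z[v]\to\Z\to0$ with a finitely generated projective $A$-module. By (B3),
we find that the module is isomorphic to
\[ P_g=\{f\in\Z[v]^r:f(1)=gf(0)\} \]
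for some $g\in GL_r(\Z)$. Any $h\in SL_r(\Z)$ is a product of elementary matrices,
so there is $H\in SL_r(\Z[v])$ with $H(0)=1$ and $H(1)=h$. Multiplication by $H$
gives $P_g\cong P_{hg}$. Hence $P_g$ is isomorphic to $A^r$ or to
$A^{r-1}\oplus P_{-1}$. The ideal of $\sigma'$ in $A$ is
$A\cap(2v-1)\Z[v]=(2v-1)P_{-1}$. Thus every vector bundle agrees over $U$ with
$\cO^r$ or $\cO^{r-1}\oplus\cO(-\sigma')$, and $\cD=\Perf(\cT_0)$ by (B2).

The exact sequences $0\to\cO(m\sigma)\to\nu_*\cO(m)\to\cO_s\to0$, together with
(B3), show that $\cD$ and $\cO_s$ generate $\nu_*\nu^*\cG$ for every coherent sheaf
$\cG$. The kernel and cokernel of $\cG\to\nu_*\nu^*\cG$ are supported on $s$, so
they generate $\cG$ too.
\end{proof}

\part{Symplectic geometry and the mirror functor}

\section{Fukaya categories}\label{sec:fukaya}

\subsection{Definitions and standard properties}\label{sec:defs}
The categories are those of \cite[Section~6]{LP}, built as in \cite{Sei,ASe}. A
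\emph{closed brane} is an embedded circle in $T_0$ with $\int\theta=0$, carrying an
orientation, a grading and a double cover. We record the grading by its
\emph{phase}, a real lift of the angle from $\ell$ to the tangent line, and a
non-trivial cover by a star on the circle. A transverse intersection point at which
$X$ and $Y$ have phases $\phi_X$ and $\phi_Y$ has degree
$\lfloor(\phi_Y-\phi_X)/\pi\rfloor+1$ in $\hom(X,Y)$.

In $\cF(T,z)$, a polygon which covers $z$ with multiplicity $m$ has weight
$\pm q^m$. Setting $q=0$ gives $\cF(T_0)$. This is a full subcategory of
$\cW(T_0)$, whose other objects are graded arcs, conical at infinity, on which
$\theta$ has a compactly supported primitive. For a closed brane $L$, let $\tau_L$
be the graded Dehn twist and let
\[ \sT_LX=\Cone\bigl(\hom(L,X)\otimes L\to X\bigr) \]
be the algebraic twist, whose formation commutes with change of coefficients.

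We use the following general facts of Floer theory.
\begin{enumerate}
\item[(F1)] \emph{Invariance} (\cite[Sections~8 and 10]{Sei}, \cite{ASe}).
Different Floer data give categories related by a quasi-equivalence which fixes the
objects and induces the continuation maps. A Hamiltonian isotopy fixing $z$ acts by
functors isomorphic to the identity. Branes which are isotopic in $T_0$, the ends
of arcs being free to slide, are isomorphic in $H^0\cW(T_0)$. A boundary-parallel
arc is a zero object, and a closed brane has $\Hom^*(X,X)\cong H^*(S^1)$.
\item[(F2)] \emph{Products} (\cite[(13b)]{Sei}, \cite[Section~7]{SeiG}). Let
$X_0,X_1,X_2$ be in general position, with $X_0,X_1$ closed, with orientations
induced by the gradings, and with all generators of $\hom(X_i,X_j)$, $i<j$, of
degree $0$. The product then counts immersed triangles with convex corners and
sides on $X_0,X_1,X_2$ in counterclockwise order. The sign is $-1$ raised to the
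number of stars on the boundary.
\item[(F3)] \emph{Seidel's exact triangle}
\cite[Theorem~17.16, Corollary~17.17]{Sei}. Let $L$ and $X$ be closed branes in a
graded Liouville surface, the cover of $L$ being non-trivial. Then
$\tau_LX\cong\sT_LX$ in the derived exact Fukaya category over any field.
\item[(F4)] \emph{Restriction} \cite{ASe}. Let $\Sigma\subset\Sigma'$ be a Liouville
subdomain. On the closed branes in $\Sigma'$ along which $\theta$ has a primitive
vanishing near $\partial\Sigma$ and outside $\Sigma$, there is an
$A_\infty$-functor to $\cW(\Sigma)$ with $Y\mapsto Y\cap\Sigma$. Like $\cW$ itself,
it is given by signed counts and is defined over $\Z$.
\end{enumerate}

\subsection{A symmetric model}\label{sec:model}
After rescaling $\omega$ and $\theta$ and applying Moser's theorem, we may assume
that
\[ T=\R^2/\Z^2,\quad\omega=dx_1\wedge dx_2,\quad z=(0,\tfrac12),\quad
\beta=(1,0),\quad\alpha=(0,-1), \]
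and that $\ell$ is horizontal. Choose a primitive $\theta_0$ equal to
$(\rho^2/2-1/2\pi)\,d\varphi$ in polar coordinates $(\rho,\varphi)$ near $z$. The
involution $-1$ of $T$ fixes $z$, and by averaging we make $\theta_0$ invariant
under it. Every class in $H^1(T_0;\R)$ is represented by a closed form vanishing
near $z$, and the flow of the dual vector field changes $\theta$ by that class. So
we may assume that $\theta-\theta_0$ is exact, and then take $\theta=\theta_0$.

Consider the curves
\[ L_n=\{x_2=-nx_1\}\quad(n\in\Z),\qquad L_\infty=\{x_1=\tfrac12\},\qquad
\Lambda=\{x_1=0\}\setminus\{z\}. \]
\begin{leftbar}
\noindent Each of these curves avoids $z$, and is preserved by $-1$ with its
orientation reversed. Hence $\theta$ has integral zero along all of them.
\end{leftbar}
Give $L_n$ the phase $-\arctan n$, and give $L_\infty$ and $\Lambda$ the phase
$-\pi/2$, with the induced orientations. Fix an irrational number $\epsilon$ and
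put a star on each $L_n$ at $x_1=\epsilon$. Put a star on $L_\infty$ at
$x_2=\frac14$, and let $L'_\infty$ be the same graded circle with the trivial
cover. For the transverse pairs $(L_m,L_n)$, use Floer data with zero Hamiltonian.

\subsection{Dehn twists and generation}
We first adapt (F3) to integer coefficients and to arcs.

\begin{lem}\label{lem:twist}
Let $L$ be a closed brane with non-trivial cover.
\begin{enumerate}
\item[(a)] The isomorphism in (F3) holds over $\Z$.
\item[(b)] For an arc $X$, there is a morphism $X\to\tau_LX$ in $D\cW(T_0)$ whose
cone is generated by $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The complex $\hom(\tau_LX,\sT_LX)$ is free of finite rank, and by (F3) it has
the cohomology of a circle modulo every prime. So its cohomology is torsion-free,
and $H^0\cong\Z$. A generator $f$ of $H^0$ spans the degree-zero morphisms modulo
each prime, and is thus an isomorphism modulo each prime. The endomorphism complex
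of $\Cone(f)$ is then acyclic modulo every prime, and hence acyclic.

(b) Choose a Liouville domain $\Sigma$ for $T_0$ whose interior contains $L$ and
the non-conical part of $X$. Attach a Weinstein 1-handle at the two ends of $X$.
Its core closes $X$ up to an exact circle $X'$. Extend the line field over the
handle so that the grading of $X$ extends to $X'$. By (a), there is a morphism
$X'\to\tau_LX'$ whose cone is generated by $L$. Since $\theta$ vanishes on the
core, which is connected, (F4) applies to $L$, $X'$ and $\tau_LX'$. It sends them
to $L$, $X$ and $\tau_LX$.
\end{proof}

Call two closed branes a \emph{dual pair} if they have non-trivial covers and meet
transversely in one point. Examples are $(L_n,L_{n+1})$ and $(L_0,L_\infty)$.

\begin{lem}\label{lem:shift}
For a dual pair $(a,b)$ there is a non-zero even integer $r$ such that
$(\tau_a\tau_b)^6X\cong X[r]$ for every object $X$ of $\cW(T_0)$.
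\end{lem}

\begin{proof}
The mapping class group of $(T,z)$ is $SL_2(\Z)$ \cite[\S2.2]{FM}. In it $\tau_a$
and $\tau_b$ are shears whose product has trace $1$, and hence order $6$. By (F1),
only the gradings remain to be compared. The graded twist acts on phases by that
lift of the shear to the universal cover $\R$ of the circle of directions which
fixes the directions of its own curve. The two lifts move points of $\R$ weakly in
the same sense, and have no common fixed point. So the sixth power of their product
is a non-trivial deck transformation, that is, translation by a non-zero multiple
of $2\pi$.
\end{proof}

\begin{prop}\label{prop:gen}
\begin{enumerate}
\item[(a)] Any dual pair split-generates $\cF(T,z)$ over $S$, and $\cF(T_0)$
over~$\Z$.
\item[(b)] The closed branes and $\Lambda$ generate $D\cW(T_0)$.
\item[(c)] For some $r\ne0$ there is a morphism $\Lambda\to\Lambda[r]$ whose cone
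lies in $D\cF(T_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $X$ be closed, and form $Y=(\sT_a\sT_b)^6X$ over $S$. The cone of the
natural morphism $c\colon X\to Y$ is generated by $a$ and $b$. By the two lemmas,
$Y\cong X[r]$ at $q=0$. So the finite free complex $K=\hom(X,Y)$ has
$H^0(K/qK)=H^r(S^1)=0$. Since $H^0(K)/qH^0(K)$ injects into this group, Nakayama's
lemma gives $H^0(K)=0$. Thus $c=0$, and $X[1]$ is a summand of $\Cone(c)$. This
remains true at $q=0$.

(b) An arc which is not boundary-parallel is determined up to isotopy by its slope,
and its brane structure is unique up to shift and isomorphism. The twists along
$L_0$ and $L_\infty$ generate $SL_2(\Z)$, which is transitive on slopes. Now apply
Lemma~\ref{lem:twist}(b) and (F1).

(c) Compose the twelve morphisms of Lemma~\ref{lem:twist}(b) which lead from
$\Lambda$ to $(\tau_a\tau_b)^6\Lambda\cong\Lambda[r]$.
\end{proof}

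\section{Lattice points and Floer products}

The lifts of $z$ to $\R^2$ form the set $\Z\times(\frac12+\Z)$. The lifts of $L_n$
are the lines $x_2=h-nx_1$, with \emph{intercept} $h\in\Z$. On a column $x_1=j$,
$j\in\Z$, these lines have integer heights. The number of lifts of $z$ between two
of them in that column is therefore their vertical distance.

Let $d>0$. A point of $L_m\cap L_{m+d}$ corresponds to a $\Z^2$-orbit of pairs of
lifts. If their intercepts are $h$ and $h+l$, they meet at $x_1=l/d$. Vertical
translation changes only $h$, and a unit horizontal translation changes $l$ by $d$.
So the intersection points are indexed by $l\in\Z/d$. All have degree $0$, and we
identify
\begin{equation}\label{eq:ident}
\hom(L_m,L_{m+d})=R_d
\end{equation}
by sending the point with index $l$ to $\vartheta_{d,l}$.

Three non-concurrent lines with decreasing phases in $[-\pi/2,\pi/2)$ bound exactly
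one triangle, and occur on it in counterclockwise order. If they are concurrent, a
small Hamiltonian perturbation opens up a small triangle, away from $z$ and the
stars. By (F2), each product below is thus a sum with one term for each
$\Z^2$-orbit of triples of lifts, concurrent triples contributing $1$. The stars on
the $L_n$ never affect the sign, because the boundary of a triangle crosses the
lines $x_1\in\epsilon+\Z$ an even number of times.

\subsection{The coordinate sequence}

\begin{prop}\label{prop:ring}
With the identifications \eqref{eq:ident}, the $L_n$ form a coordinate sequence in
$\cF(T,z)$, and hence in $\cF(T_0)$ and $\cW(T_0)$.
\end{prop}

\begin{proof}
Take lifts of $L_m$, $L_{m+d}$ and $L_{m+d+d'}$ with intercepts $h$, $h+l$ and
$h+l+l'$. The orbits with given input corners are indexed by the pairs $(l,l')$ in
\eqref{eq:product}, and the output corner is $\vartheta_{d+d',l+l'}$. We must show
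that the triangle contains $\lambda(l,l')$ lifts of $z$.

In the column $x_1=j$, the first and third lines have heights $-u_j$ and $u'_j$
relative to the middle one, where $u_j=l-dj$ and $u'_j=l'-d'j$. The side on the
middle line runs from $x_1=l/d$ to $x_1=l'/d'$, and the third corner has
$x_1=(l+l')/(d+d')$, which lies between these values. So the column meets the
interior of the triangle exactly when $u_ju'_j<0$, and then in a segment of length
$\min(|u_j|,|u'_j|)$. In every case the length is
$(u_j)_++(u'_j)_+-(u_j+u'_j)_+$. Summing over $j$ gives \eqref{eq:lambda}.
\end{proof}

\subsection{The vertical branes}

\begin{prop}\label{prop:vertical}
The branes $L_\infty$, $L'_\infty$ and $\Lambda$ are sheaf-like, with
\[ N(L_\infty)\cong N_1,\qquad N(L'_\infty)\cong N_{-1},\qquad N(\Lambda)\cong N_0 .\]
\end{prop}

\begin{proof}
Each of the three meets $L_n$ in a single point $e_n$, of degree $0$. We compute
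$e_n\cdot\vartheta_{d,k}$ as a multiple of $e_m$, where $m=n-d$.

For the circles, use translations to fix the vertical lift $x_1=\frac12$ and the
lift of $L_m$ with intercept $0$. There is one triangle for each intercept
$l\in k+d\Z$ of the lift of $L_n$. It lies between $x_1=\frac12$ and $x_1=l/d$, and
has height $|l-dj|$ in column $j$. So it contains $w(d,l)$ lifts of $z$. For
$L'_\infty$ all signs are positive, and
\[ e_n\cdot\vartheta_{d,k}=\sum_{l\in k+d\Z}q^{w(d,l)}e_m=\vartheta_{d,k}(-1)\,e_m. \]
For $L_\infty$, the vertical side joins the heights $-m/2$ and $l-n/2$. The number
of stars on it is congruent modulo $2$ to $l+\kappa_n-\kappa_m$, where
$\kappa_n=\lfloor-n/2-1/4\rfloor$. After replacing $e_n$ by $(-1)^{\kappa_n}e_n$,
the sign is $(-1)^l$, and the coefficient becomes $\vartheta_{d,k}(1)$.

For $\Lambda$ we work at $q=0$, so the vertical side must avoid the lifts of $z$.
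It lies in a column and its endpoints have integer heights, so it has length zero.
Only the concurrent triple with $l=0$ contributes. The coefficient is therefore $1$
if $k\in d\Z$, and $0$ otherwise. This is the value at $t=0$ of $\vartheta_{d,k}$
modulo $q$.

The three modules are finitely generated by Lemma~\ref{lem:points}.
\end{proof}

\section{The mirror equivalences}

Propositions~\ref{prop:functor} and \ref{prop:ring} provide functors
\[ \Psi\colon\cF(T,z)\to\cQ(\cT),\qquad\Psi_0\colon\cW(T_0)\to\cQ(\cT_0), \]
and $\Psi|_{q=0}$ is the restriction of $\Psi_0$ to $\cF(T_0)$. Both send $L_n$ to
$\cO(n\sigma)$. By Proposition~\ref{prop:vertical} and Lemma~\ref{lem:points}, both
send $L_\infty$ to $\cO_\sigma$, while
\begin{equation}\label{eq:images}
\Psi_0L'_\infty\simeq\cO_{\sigma'},\qquad\Psi_0\Lambda\simeq\cO_s .
\end{equation}
By Proposition~\ref{prop:gen}(a), Corollary~\ref{cor:equiv} applies to both
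functors, with $\cF$ the subcategory of closed branes.

\subsection{The relative Fukaya category}

\begin{proof}[Proof of Theorem~\ref{mainth}, clauses (i) and (ii)]
By Corollary~\ref{cor:equiv}, $\Psi$ induces an equivalence
$D^\pi\cF(T,z)\simeq\Perf(\cT)$. Each $\Psi X$ is thus homotopy equivalent to an
object $\psi(X)$ of $\tw\vect(\cT)$, and we may take $\psi(L_0)=\cO$ and
$\psi(L_\infty)=[\cO\to\cO(\sigma)]$. By (A1) this assignment extends to a functor
$\psi\simeq\Psi$. It is cohomologically fully faithful, in particular on $\cA$.
Since $(L_0,L_\infty)$ is a dual pair, $\cA$ split-generates, and (A2) shows that
$\psi|_\cA$ determines $\psi$.

It remains to check that $\psi$ is canonical. Regard the model of
Section~\ref{sec:model}, with its branes and the identifications \eqref{eq:ident},
as fixed once and for all. The choices made in (A1) do not affect the isomorphism
class of $\psi$. The other choices are the Floer data and the identification of $T$
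with the model.

The functor $G$ which compares two choices of Floer data is the identity on the
spaces \eqref{eq:ident}, and has no higher terms on them for degree reasons. Its
components therefore give a natural quasi-isomorphism between the two versions of
$M(X)$, and hence of $\Psi X$.

Two identifications with the model, for the same $(\alpha,\beta)$, differ by a
graded symplectomorphism $g$ of $(T,z)$ which acts trivially on $H_1(T)$ and
preserves exactness. The mapping class of $g$ is trivial, so Moser's argument joins
it to the identity through symplectomorphisms fixing $z$. Composing this path with
the flows of Section~\ref{sec:model} makes it preserve $\theta$ up to exact forms,
without changing its endpoints. The path is then Hamiltonian. By (F1), $g$ acts as
a shift, up to natural quasi-isomorphism.
\end{proof}

\subsection{The punctured torus}

\begin{proof}[Proof of Theorem~\ref{mainth}, clause (iii)]
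We have $\psi_0\simeq\Psi_0|_{\cF(T_0)}$. By Corollary~\ref{cor:equiv}, this embeds
$D\cF(T_0)$ as a full triangulated subcategory of $\Perf(\cT_0)$. The image
contains $\cO$, $\cO_\sigma$ and, by \eqref{eq:images}, $\cO_{\sigma'}$. By
Lemma~\ref{lem:gen} it is all of $\Perf(\cT_0)$, which is idempotent-closed.
\end{proof}

\begin{rmk}\label{rmk:trace}
In \cite[Section~2.1]{LP}, preservation of traces is tested over the quotient
fields of the ground ring, here the fields $\Fp$. The functor $\psi_0$ maps
$\Hom^1(L_0,L_0)\cong\Z$ isomorphically to $H^1(\cO)\cong\Z$, so it respects these
traces up to sign. The elliptic involution fixes $\cO$ and $\cO_\sigma$ and negates
the Weierstrass differential. Composing with it if necessary, once and for all,
makes the sign positive. Over $\Fp$, the two traces on a closed brane differ by a
scalar. The trace pairings are graded-symmetric and non-degenerate, so the scalars
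of $X$ and $Y$ agree whenever $\Hom^*(X,Y)\ne0$. As $L_0$ and $L_1$ split-generate,
all the scalars are $1$.
\end{rmk}

\subsection{The wrapped Fukaya category}

\begin{proof}[Proof of Theorem~\ref{mainth}, clause (iv)]
For $X,Y\in\tw\cW(T_0)$, put
\[ C(X,Y)=\Cone\bigl(\hom(X,Y)\to\hom(\Psi_0X,\Psi_0Y)\bigr). \]
This is exact in each variable. Let $Y$ be a closed brane or $\Lambda$. Since
$\Lambda$ is sheaf-like, Corollary~\ref{cor:equiv} shows that $C(X,Y)$ is acyclic
for every $X\in D\cF(T_0)$. Proposition~\ref{prop:gen}(c) then gives
\begin{equation}\label{eq:periodic}
H^iC(\Lambda,Y)\cong H^{i-r}C(\Lambda,Y)\quad\text{for all }i,\qquad r\ne0.
\end{equation}

On the other hand, $H^*C(\Lambda,Y)$ is bounded below. Indeed,
$\Hom^*(\cO_s,\Psi_0Y)$ is bounded below because $\Psi_0Y\in D^b\Coh(\cT_0)$. If
$Y$ is closed, then $\Hom^*(\Lambda,Y)$ is computed from finitely many intersection
points. Finally, $\Hom^*(\Lambda,\Lambda)$ is computed from one interior generator
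of degree $0$ and the Reeb chords. The Reeb flow rotates clockwise about $z$, where
$\ell$ is constant, so a chord making $j\ge1$ half-turns has degree $j$.

It now follows from \eqref{eq:periodic} that $C(\Lambda,Y)$ is acyclic. By
Proposition~\ref{prop:gen}(b), $\Psi_0$ is fully faithful on $D\cW(T_0)$, and its
image is generated by $\Perf(\cT_0)$ and $\cO_s$. By Lemma~\ref{lem:gen} the image
is $D^b\Coh(\cT_0)$, which is idempotent-closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASe} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo
functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem{ASm} M.~Abouzaid and I.~Smith, \emph{Homological mirror symmetry for the
4-torus}, Duke Math. J. 152 (2010), 373--440.

\bibitem{BH} S.~Bai and S.~Haney, \emph{On intrinsic homological mirror symmetry for
toric degenerations}, arXiv:2609.21720.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
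Princeton University Press, 2012.

\bibitem{Gro} M.~Gross, Section~8.4 in P.~Aspinwall et al., \emph{Dirichlet branes
and mirror symmetry}, Clay Math. Monographs~4, Amer. Math. Soc., 2009.

\bibitem{Kel} B.~Keller, \emph{Introduction to $A$-infinity algebras and modules},
Homology Homotopy Appl. 3 (2001), 1--35.

\bibitem{Kon} M.~Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc.
ICM (Z\"urich, 1994), Birkh\"auser, 1995, 120--139.

\bibitem{LP} Y.~Lekili and T.~Perutz, \emph{Arithmetic mirror symmetry for the
2-torus}, arXiv:1211.4632.

\bibitem{LPo} Y.~Lekili and A.~Polishchuk, \emph{Arithmetic mirror symmetry for
genus 1 curves with $n$ marked points}, Selecta Math. 23 (2017), 1851--1907.

\bibitem{LT} Y.~Lekili and D.~Treumann, \emph{A symplectic look at the
Fargues--Fontaine curve}, arXiv:2006.15612.

\bibitem{LU} Y.~Lekili and K.~Ueda, \emph{Homological mirror symmetry for Milnor
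fibers via moduli of $A_\infty$-structures}, arXiv:1806.04345.

\bibitem{LO} V.~Lunts and D.~Orlov, \emph{Uniqueness of enhancement for
triangulated categories}, J. Amer. Math. Soc. 23 (2010), 853--908.

\bibitem{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math.
Studies 72, Princeton University Press, 1971.

\bibitem{Nee} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's
techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996), 205--236.

\bibitem{Pol} A.~Polishchuk, \emph{$A_\infty$-structures on an elliptic curve},
Comm. Math. Phys. 247 (2004), 527--551.

\bibitem{PZ} A.~Polishchuk and E.~Zaslow, \emph{Categorical mirror symmetry: the
elliptic curve}, Adv. Theor. Math. Phys. 2 (1998), 443--470.

\bibitem{Rho} K.~Rho, \emph{Homological mirror symmetry via tensor-triangular
geometry}, arXiv:2612.35693.

\bibitem{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory},
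European Math. Soc., 2008.

\bibitem{SeiG} P.~Seidel, \emph{Homological mirror symmetry for the genus two
curve}, J. Algebraic Geom. 20 (2011), 727--769.

\bibitem{Ses} C.~S.~Seshadri, \emph{Triviality of vector bundles over the affine
space $K^2$}, Proc. Nat. Acad. Sci. USA 44 (1958), 456--458.

\bibitem{Sil} J.~Silverman, \emph{Advanced topics in the arithmetic of elliptic
curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem{Sta} \emph{The Stacks project}, chapter ``Cohomology of schemes'', sections
on coherent sheaves on Proj.

\bibitem{TT} R.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of
schemes and of derived categories}, The Grothendieck Festschrift III,
Birkh\"auser, 1990, 247--435.

\bibitem{Toe} B.~To\"en, \emph{The homotopy theory of dg-categories and derived
Morita theory}, Invent. Math. 167 (2007), 615--667.

\bibitem{Zas} E.~Zaslow, \emph{Seidel's mirror map for the torus},
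arXiv:math/0506359.

\end{thebibliography}
\end{document}
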